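# The Dirichlet series of a closed one form, without compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea and Haller attached an invariant $\rho\in[0,\infty]$ to a Morse–Smale pair $(\omega,g)$. They showed that the Dirichlet series formed from Novikov's incidence numbers converge for $\operatorname{Re}s>\rho$. For $\rho<\infty$ they also showed that integration identifies the small Witten complex with the complex defined by these series. We give a short, self-contained proof of both results. It uses no compactification, stratification or gluing theorem for spaces of trajectories.

**Contents.** 0. Introduction. 1. The results. 2. The proof of Proposition 1. 3. The proof of Proposition 2. 4. The proof of Theorem 1. 5. The proof of Theorems 2 and 3.

## 0. Introduction

Consider a closed one form $\omega$ on a closed Riemannian manifold $(M,g)$, with Morse–Smale gradient. Pass to a covering on which $\omega=dh$. Each critical point $x$ of $h$ has an unstable manifold $W_x$. When $\operatorname{ind}x=\operatorname{ind}y+1$, the signed count of trajectories from $x$ to $y$ is Novikov's incidence number $I(x,y)$.

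Novikov conjectured that these numbers grow at most exponentially in $h(x)-h(y)$, and Pajitnov [P96] proved this for $C^0$-generic gradients. Burghelea and Haller [BH01] proved it whenever their invariant $\rho$, which measures the volume growth of the $W_x$, is finite. They went on to recover the $I(x,y)$ from the Witten Laplacian. These main results are Theorems 2 and 4 of [BH01]. They appear below as Theorems 1 and 3, together with the spectral gap on which the latter depends.

Both results rest on the formula
$$\int_{W_x}d\alpha=\sum_y I(x,y)\int_{W_y}\alpha .\tag{0.1}$$
The earlier treatments first describe the closure of $W_x$ in every codimension. In [BH01], and in the sequel [BH08] which is the closest earlier work, $W_x$ is completed to a manifold with corners, cf. also Latour [L94]. For exact forms Laudenbach [La92] shows that the closure has conical singularities, and Harvey and Lawson [HL01] resolve the flow to show that it has finite volume. For closed forms Harvey and Minervini [HM06] rely on a stratification theorem.

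The purpose of this paper is to show that no such description is needed. The argument has three steps.

1. Near a critical point of index $\operatorname{ind}x-1$, formula (0.1) is Stokes' theorem on a half space.
2. The set where (0.1) fails is closed and flow invariant. Its highest point is therefore a critical point, near which the set lies in a coordinate plane of dimension less than $\deg\alpha$. A cut-off in one coordinate removes it. This needs only locally finite volume, which the hypothesis $\rho<\infty$ already provides.
3. Applied to thin bump forms, (0.1) gives an inequality $N\le C+N/2$ for the partial sums $N$ of the series of absolute values.

Several ingredients are borrowed. The local picture in step 1 is Laudenbach's. The cut-off in step 2 proves an elementary case of Federer's support theorem for flat currents [F69, §4.1], a tool brought into Morse theory in [HL01]. The bump forms are those of [BH01, §5]. Absolute convergence is proved in [BH08, Theorem 1], and step 3 replaces the inversion of a matrix over a weighted $\ell^1$ algebra which, as we recall it, is used there. Section 5 is a condensed form of the method of Witten [W82], Helffer–Sjöstrand [HS85] and Bismut–Zhang [BZ94], with the localization of [CFKS87], cf. also [AKL21]. We claim no new idea in that section.

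## 1. The results

### 1.1 Morse–Smale pairs and the invariant $\rho$

Let $M$ be closed and connected, of dimension $n$, and put $X=-\operatorname{grad}_g\omega$.

**Definition 1.** $(\omega,g)$ is a *Morse pair* if each zero $y$ of $\omega$ is the origin of coordinates $(u,v)\in\mathbb R^q\times\mathbb R^{n-q}$, $q=\operatorname{ind}y$, in which $g$ is Euclidean and
$$\omega=c_y\,d(|v|^2-|u|^2),\qquad c_y>0 .$$
It is a *Morse–Smale pair* if moreover the stable and unstable manifolds of $X$ are transversal.

In these coordinates the flow is $(u,v)\mapsto(e^{2c_yt}u,e^{-2c_yt}v)$. Fix $\varepsilon>0$ and set
$$B_y=\{|u|<\varepsilon,\ |v|<\varepsilon\},\quad D_y=\{|u|<\varepsilon,\ v=0\},\quad S_y=\{u=0,\ |v|=\varepsilon\}.$$
We take $\varepsilon$ so small that the closures of the boxes $B_y$ are disjoint and lie in the charts.

Let $\tilde M$ be any connected regular covering of $M$ on which $\omega=dh$, and let $\Gamma$ be its deck group. Thus $h(\gamma p)=h(p)+[\omega](\gamma)$. The covering used in [BH01] is the smallest one, for which $[\omega]:\Gamma\to\mathbb R$ is injective. We lift metric, flow, forms and boxes to $\tilde M$ without changing notation.

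Let $\mathcal X_q$ be the set of critical points of $h$ of index $q$. The quotient $\mathcal X_q/\Gamma$ is the finite set $\operatorname{Cr}_q(\omega)$ of zeros of index $q$. For a critical point $x$, let $W_x\subset\tilde M$ be its unstable manifold and $F_x$ the closure of $W_x$. Functions on $W_x$ are integrated against the induced Riemannian volume.

**Definition 2.** With $\inf\emptyset=\infty$,
$$\rho=\inf\Big\{\sigma>0\ \Big|\ \int_{W_x}e^{\sigma(h-h(x))}<\infty\text{ for all critical points }x\Big\}.$$

Since $h\le h(x)$ on $W_x$, these integrals are finite for every $\sigma>\rho$.

**Observation 1.** A point $(u,v)\in B_y$ with $v\ne0$ flows backwards to
$$(ru,\,v/r),\qquad r=|v|/\varepsilon ,\tag{1.1}$$
and at that point $h>h(y)$. This has the following consequences.

1. $W_y\cap B_y=D_y$. Any other $W_x$ can meet $B_y$ only at points with $v\neq0$, and only if $h(x)>h(y)$.
2. Every trajectory in $W_y$ starts in $D_y$, so $h\le h(y)-c_y\varepsilon^2$ on $W_y\setminus D_y$.
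3. Hence $F_y\cap\{h>h(y)-c_y\varepsilon^2\}=D_y$. Applying the flow, we see that $W_y$ is an embedded submanifold.

### 1.2 Closures and Stokes' formula

The following proposition contains all that we need to know about $F_x$ globally.

**Proposition 1.** *Let $(\omega,g)$ be a Morse–Smale pair and $x$ a critical point of $h$.*

1. *For every $\ell\in\mathbb R$ the set $F_x\cap\{h\ge\ell\}$ is compact, and so contains finitely many critical points.*
2. *Each point of $F_x$ lies on $W_y$ for some critical point $y\in F_x$. Each critical point $y\in F_x$ other than $x$ has $\operatorname{ind}y<\operatorname{ind}x$.*
3. *If $\operatorname{ind}y=\operatorname{ind}x-1$, then $F_x\cap S_y=W_x\cap S_y$, and this set is finite.*
4. *Each critical point $z$ has a neighborhood which misses $W_y$ for all critical points $y\in F_x$ with $y\ne z$ and $\operatorname{ind}y\le\operatorname{ind}z$.*

Orient the $W_y$ in a $\Gamma$-invariant way. In the chart at $y\in\mathcal X_q$ write $du=\pm du_1\wedge\dots\wedge du_q$, with the sign which makes it positive on $W_y$. For $q=0$ this is a number $\pm1$.

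The trajectories from $x\in\mathcal X_{q+1}$ to $y$ correspond to the points $p\in W_x\cap S_y$. By transversality the common kernel of $du_1,\dots,du_q$ on $T_pW_x$ is $\mathbb RX$. So $-dh\wedge du$ is a volume element on $T_pW_x$. Let $\operatorname{sgn}p$ be its sign and put
$$I(x,y)=\sum_{p\in W_x\cap S_y}\operatorname{sgn}p .$$
The proof of Lemma 1 shows that this sign compares the orientation of $W_y$ with the boundary orientation from $W_x$, as in [BH01].

**Proposition 2.** *Let $(\omega,g)$ be a Morse–Smale pair whose unstable manifolds each have finite volume in every compact subset of $\tilde M$. Then for $x\in\mathcal X_{q+1}$ and every compactly supported $q$-form $\alpha$ on $\tilde M$,*
$$\int_{W_x}d\alpha=\sum_{y\in\mathcal X_q}I(x,y)\int_{W_y}\alpha .\tag{1.2}$$

Only points $y\in F_x$ with $h(y)\ge\min_{\operatorname{supp}\alpha}h$ contribute, so the sum is finite.

### 1.3 Novikov complexes

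Let $C^q$ be the space of complex functions on $\operatorname{Cr}_q(\omega)$, viewed as invariant functions on $\mathcal X_q$. For $\operatorname{Re}s>\rho$, $\phi\in C^q$ and $\alpha\in\Omega^q(M;\mathbb C)$, put $d_s\alpha=d\alpha+s\,\omega\wedge\alpha$ and
$$(\partial_s\phi)(x)=\sum_{y\in\mathcal X_q}I(x,y)e^{s(h(y)-h(x))}\phi(y),\qquad(\operatorname{Int}_s\alpha)(y)=\int_{W_y}e^{s(h-h(y))}\alpha .$$

**Theorem 1** (cf. [BH01, Theorem 2 and Proposition 4(2)]). *Let $(\omega,g)$ be a Morse–Smale pair and $x\in\mathcal X_{q+1}$.*

1. *$I(\gamma x,\gamma y)=I(x,y)$ for $y\in\mathcal X_q$ and $\gamma\in\Gamma$.*
2. *For $z\in\mathcal X_{q-1}$, the sum $\sum_{y\in\mathcal X_q}I(x,y)I(y,z)$ has finitely many nonzero terms and equals zero.*
3. *For $y\in\mathcal X_q$ and $\operatorname{Re}s>\rho$, the series $\sum_{\gamma\in\Gamma}I(\gamma x,y)e^{-s[\omega](\gamma)}$ converges absolutely.*
4. *For $\operatorname{Re}s>\rho$, one has $\partial_s^2=0$ and $\operatorname{Int}_s\circ\, d_s=\partial_s\circ\operatorname{Int}_s$.*

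Parts (1) and (2) do not assume $\rho<\infty$. Part (3) gives Novikov's bound $|I(\gamma x,y)|\le Ce^{\sigma[\omega](\gamma)}$ for each $\sigma>\rho$.

Take the smallest covering. The functions $\gamma\mapsto I(\gamma x,y)$ are the matrix entries of Novikov's differential, and they lie in the Novikov ring by Proposition 1(1). By (3), the Novikov complex is defined over the subring of elements whose Dirichlet series converge absolutely for $\operatorname{Re}s>\rho$.

### 1.4 Witten–Helffer–Sjöstrand theory

Here $t$ is real, and forms and cochains have real values. Let $d_t^\sharp$ be the formal adjoint of $d_t$, and put $\Delta_t=d_td_t^\sharp+d_t^\sharp d_t$.

**Theorem 2** (cf. [BH01, Theorem 3]). *For a Morse pair there are $C_1,C_2,C_3>0$ with the following property. For all large $t$, the operator $\Delta_t$ on $\Omega^q(M)$ has exactly $\#\operatorname{Cr}_q(\omega)$ eigenvalues in $[0,C_1e^{-C_2t}]$, counted with multiplicity, and its other eigenvalues are at least $C_3t$.*

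Let $\Omega^q_{t,\mathrm{sm}}$ be the span of the eigenforms with eigenvalue at most $1$. These spaces form a subcomplex, because $d_t$ commutes with $\Delta_t$. Give $C^q$ the scalar product in which the indicator functions $e_y$, $y\in\operatorname{Cr}_q(\omega)$, are orthonormal. Define the diagonal operator
$$\kappa_te_y=(2c_yt/\pi)^{(n-2q)/4}e_y .$$

**Theorem 3** (cf. [BH01, Theorem 4]). *Let $(\omega,g)$ be a Morse–Smale pair with $\rho<\infty$. For all large $t$,*
$$\operatorname{Int}_t:(\Omega^*_{t,\mathrm{sm}},d_t)\to(C^*,\partial_t)$$
*is an isomorphism of complexes. Moreover there are $\tau>0$ and isometries $R_t:C^q\to\Omega^q_{t,\mathrm{sm}}$ with*
$$\operatorname{Int}_t\circ R_t\circ\kappa_t^{-1}=\operatorname{id}+O(e^{-\tau t}).$$

*Remark.* The arXiv version of [BH01] states this with error $O(1/t)$ and without $\kappa_t$. The factor cannot be omitted: by Theorem 3 the singular values of $\operatorname{Int}_t$ on $\Omega^q_{t,\mathrm{sm}}$ tend to $0$ or $\infty$ unless $n=2q$. If the vectors $\kappa_te_y$ are declared orthonormal instead, then $R_t\kappa_t^{-1}$ is an isometry and the statement holds as printed there. This rescaling is the customary one, cf. [BZ94], [AKL21].

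In the base $\operatorname{Int}_t^{-1}e_y$ of the small complex, $d_t$ has the same matrix as $\partial_t$. For the smallest covering, each entry is an absolutely convergent Dirichlet series with distinct exponents, finitely many of them below any bound. Its coefficients $I(x,y)$ can be read off one after another as $t\to\infty$. So the small complex with this base determines the Novikov complex.

## 2. The proof of Proposition 1

(1) Let $k:M\to\mathbb R$ be obtained by cutting off $|u|-|v|$ in each box, leaving it unchanged near the center. It is smooth along trajectories, and $Xk$ is bounded. Near a zero $y$ we have $Xk=2c_y(|u|+|v|)\ge|X|$, and away from the zeros $|X|$ is bounded below. So for some $C$,
$$|X|\le Xk+C|X|^2=Xk-C\,\omega(X)\quad\text{on }M .$$
Integrating along the trajectory from $x$ to $p\in W_x$ gives
$$\operatorname{dist}(x,p)\le2\max|k|+C\,(h(x)-h(p)).$$
This inequality persists on $F_x$. Since $\tilde M$ is complete, (1) follows.

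(2) The set $F_x$ is flow invariant. By (1), the backward trajectory of any of its points stays in a compact subset of $F_x$. Its limit set is nonempty and connected, and consists of critical points. It is therefore a single critical point of $F_x$. This is the first assertion.

Now let $y\in F_x$ be critical, $y\ne x$, and take points of $W_x\cap B_y$ tending to $y$. Their images under (1.1) accumulate at some $p\in F_x\cap S_y$. This point lies on $W_z$ for a critical point $z\in F_x$. So there is a nonconstant trajectory from $z$ to $y$, and transversality gives $\operatorname{ind}z>\operatorname{ind}y$. If $z\ne x$, repeat the argument with $z$. Indices are at most $n$, so we eventually reach $x$.

(3) By (2), a point of $F_x\cap S_y$ lies on some $W_z$ with $z\in F_x$. As above $\operatorname{ind}z>\operatorname{ind}y$, so (2) forces $z=x$. Thus $W_x\cap S_y=F_x\cap S_y$ is compact. It is discrete by transversality, since $W_x$ is embedded.

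(4) If $h(y)<h(z)-1$, then $W_y$ misses the neighborhood $\{h>h(z)-1\}$ of $z$. By (1), finitely many $y$ remain. For each of them $z\notin F_y$, by (2) applied to $y$. ∎

## 3. The proof of Proposition 2

Fix $x\in\mathcal X_{q+1}$. Call an open set $U\subset\tilde M$ *good* if, for every $q$-form with compact support in $U$, the integrals occurring in (1.2) with nonzero coefficient converge absolutely and (1.2) holds.

A union of good sets is good, by a partition of unity. The flow carries good sets to good sets, since it preserves each oriented unstable manifold. Hence there is a largest good set, and its complement $Z_x$ is closed and flow invariant. The next lemma makes no assumption on volumes.

**Lemma 1.** *If $I(x,y)\ne0$, then $F_y\subset F_x$. Moreover $Z_x\subset F_x$, and each point of $Z_x$ lies on $W_z$ for a critical point $z\in F_x$ with $\operatorname{ind}z<q$.*

*Proof.* Let $y\in\mathcal X_q$, and let $p_1,\dots,p_m$ be the points of $W_x\cap S_y$. The hypersurface $H=\{|u|<\varepsilon,\ |v|=\varepsilon\}$ is transversal to $X$. So $u$ is a coordinate system on $W_x\cap H$ near each $p_j$, and there $W_x\cap H$ is a smooth graph $v=\theta_j(u)$. By Proposition 1(3), a sequence in $W_x\cap H$ with $u\to0$ can accumulate only at the $p_j$. Hence for small $\delta$ the set $W_x\cap H\cap\{|u|<\delta\}$ is the disjoint union of these $m$ graphs over $\{|u|<\delta\}$.

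Put $U=\{|u|<\delta,\ |v|<\varepsilon\}$. By (1.1), $W_x\cap U$ is the disjoint union of the $m$ sheets
$$\Phi_j(r,u)=\big(u,\ r\,\theta_j(ru)\big),\qquad0<r<1,\quad|u|<\delta .$$
Each $\Phi_j$ is an embedding, with left inverse $(u,v)\mapsto(|v|/\varepsilon,u)$. It extends smoothly to $0\le r\le1$, with $\Phi_j(0,u)=(u,0)$ and $\Phi_j(1,0)=p_j$. Since
$$\Phi_j^*(-dh\wedge du)=-2c_y\varepsilon^2r\,dr\wedge du ,$$
the sheet is oriented by $-\operatorname{sgn}(p_j)\,dr\wedge du$, and its boundary $r=0$ by $\operatorname{sgn}(p_j)\,du$.

If $\alpha$ has compact support in $U$, then $\Phi_j^*\alpha$ has compact support in $[0,1)\times\{|u|<\delta\}$. Stokes' theorem, summed over $j$, gives
$$\int_{W_x}d\alpha=I(x,y)\int_{W_y}\alpha .$$
By Proposition 1(4), the other terms of (1.2) vanish when $\alpha$ is supported close enough to $y$. Thus $y\notin Z_x$.

If $m>0$, the sheets show that $F_x$ contains a neighborhood of $y$ in $W_y$. Being closed and invariant, $F_x$ then contains $F_y$. This is the first assertion. It implies that $\tilde M\setminus F_x$ is good, since all terms of (1.2) vanish there. By Observation 1(3) and Stokes' theorem on $D_x$, the set $\{h>h(x)-c_x\varepsilon^2\}$ is good as well. So $x\notin Z_x$.

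Finally, a point of $Z_x$ flows backwards to a critical point $z\in Z_x\subset F_x$. We have excluded $z=x$ and $\operatorname{ind}z=q$. Hence $\operatorname{ind}z<q$, by Proposition 1(2). ∎

*Proof of Proposition 2.* All integrals in (1.2) now converge absolutely. Let $E(\alpha)$ be the left side minus the right side.

Suppose $Z_x\ne\emptyset$. By Proposition 1(1), $h$ attains its maximum on $Z_x$ at some point $z$. Since $Z_x$ is invariant, $z$ is critical, and $\operatorname{ind}z<q$ by Lemma 1. Points of $B_z$ with $v\ne0$ flow backwards to levels above $h(z)$. Therefore
$$Z_x\cap B_z\subset\{v=0\}.$$
We show that $B_z$ is good, which contradicts $z\in Z_x$.

There are fewer than $q$ coordinates $u_i$. So every $q$-form with compact support in $B_z$ is a sum of forms $\alpha=dv_i\wedge\beta$, with $\beta$ compactly supported in $B_z$. Consider one such $\alpha$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_\delta=\chi(v_i/\delta)$. The support of $(1-\chi_\delta)\alpha$ misses $Z_x$, and $d\chi_\delta\wedge\alpha=0$. Hence
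$$E(\alpha)=E(\chi_\delta\alpha)=\int_{W_x}\chi_\delta\,d\alpha-\sum_yI(x,y)\int_{W_y}\chi_\delta\,\alpha ,$$
where $y$ runs over a finite set independent of $\delta$.

On any submanifold $W$ of $B_z$, the form $d(v_i|_W)$ vanishes almost everywhere on $W\cap\{v_i=0\}$. Indeed, the points of this set where it does not vanish form a hypersurface of $W$. Both $\alpha$ and $d\alpha$ contain the factor $dv_i$. So all the integrands above tend to zero almost everywhere as $\delta\to0$. Dominated convergence gives $E(\alpha)=0$. ∎

## 4. The proof of Theorem 1

A *bump form* at a critical point $y$ is a form $a(u)b(v)\,du$ with compact support in $B_y$, where $\int a=1$ and $b=1$ near $0$. Its integral over $W_y$ is $1$, and its differential vanishes near $D_y$.

**Proposition 3.** *Let $(\omega,g)$ be a Morse–Smale pair. Let $f:\tilde M\to\mathbb R$ be a smooth function with $\Gamma$-invariant differential, such that $e^f$ is integrable on every unstable manifold. Then there is $C$ such that for all $x\in\mathcal X_{q+1}$,*
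$$\sum_{y\in\mathcal X_q}|I(x,y)|\,e^{f(y)}\le C\int_{W_x}e^f .$$

*Proof.* The unstable manifolds have locally finite volume, so Proposition 2 applies. Fix $a$ and $b$ as above. For $0<\lambda\le1$ and $y\in\mathcal X_q$, let $\alpha_y=a(u)b(v/\lambda)\,du$ in $B_y$. Since $df$ is bounded, we have pointwise bounds
$$e^{f(y)}|\alpha_y|\le Ke^f,\qquad e^{f(y)}|d\alpha_y|\le K_\lambda e^f .$$
Here neither constant depends on $y$, and $K$ does not depend on $\lambda$.

The invariant sets
$$A_\lambda=\bigcup_{y\in\mathcal X_q}\{(u,v)\in B_y\mid0<|v|<\lambda\varepsilon\}$$
decrease to the empty set as $\lambda\to0$. By dominated convergence we can fix $\lambda$ so that
$$K\int_{W_z\cap A_\lambda}e^{f-f(z)}\le\frac12\qquad\text{for all }z\in\mathcal X_q .\tag{4.1}$$
These are finitely many conditions, because the integral depends only on the orbit $\Gamma z$.

By (1.2) and Observation 1(1),
$$I(x,y)=\int_{W_x}d\alpha_y-\sum_{z\in\mathcal X_q,\ h(z)>h(y)}I(x,z)\int_{W_z\cap A_\lambda}\alpha_y .$$
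Hence
$$|I(x,y)|e^{f(y)}\le K_\lambda\int_{W_x\cap B_y}e^f+\sum_{h(z)>h(y)}|I(x,z)|\,K\int_{W_z\cap A_\lambda\cap B_y}e^f .\tag{4.2}$$

Let $N_\ell$ be the sum of $|I(x,y)|e^{f(y)}$ over all $y\in\mathcal X_q$ with $h(y)\ge\ell$. It is finite by Proposition 1(1). Sum (4.2) over these $y$. The boxes are disjoint, and every $z$ which occurs has $h(z)\ge\ell$. So (4.1) gives
$$N_\ell\le K_\lambda\int_{W_x}e^f+\frac12N_\ell .$$
Thus $N_\ell\le2K_\lambda\int_{W_x}e^f$ for every $\ell$. ∎

*Proof of Theorem 1.* (1) The group $\Gamma$ preserves the flow and the orientations.

(2) A nonzero term has $y\in F_x$ and $h(y)>h(z)$, so there are finitely many. Take a neighborhood $U\subset B_z$ of $z$ as in Proposition 1(4), and a bump form $\alpha$ at $z$ supported in $U$. By Lemma 1, $Z_x\cap U\subset D_z$. So the support of $d\alpha$ misses $Z_x$, and (1.2) holds for $d\alpha$:
$$0=\int_{W_x}dd\alpha=\sum_yI(x,y)\int_{W_y}d\alpha .$$
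Suppose $I(x,y)\ne0$. Then $F_y\subset F_x$, and Lemma 1 applied to $y$ shows that $Z_y$ misses $U$. So (1.2) holds for $y$ and $\alpha$. By the choice of $U$ it reads $\int_{W_y}d\alpha=I(y,z)$. This proves (2).

(3) Let $\sigma=\operatorname{Re}s$ and apply Proposition 3 to $f=\sigma h$. The claim follows because $I(\gamma x,y)=I(x,\gamma^{-1}y)$ and $h(\gamma^{-1}y)=h(y)-[\omega](\gamma)$.

(4) The series defining $\partial_s$ converge absolutely, so (2) gives $\partial_s^2=0$.

For $\alpha\in\Omega^q(M;\mathbb C)$ put $\beta=e^{sh}\alpha$, so that $d\beta=e^{sh}d_s\alpha$. Choose $\chi\in C_c^\infty(\tilde M)$ whose translates $\chi_\gamma$, $\gamma\in\Gamma$, form a partition of unity. Since $M$ is compact,
$$\sum_\gamma\big(|\chi_\gamma\beta|+|d(\chi_\gamma\beta)|\big)\le Ce^{\sigma h}.$$
Apply (1.2) to $\chi_\gamma\beta$ and sum over $\gamma$. The left side is dominated by $C\int_{W_x}e^{\sigma h}$, and the right side by
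$$C\sum_y|I(x,y)|e^{\sigma h(y)}\int_{W_y}e^{\sigma(h-h(y))}.$$
This is finite by Proposition 3, since the last integral takes finitely many values. We may therefore interchange sums and integrals, so (1.2) holds for $\beta$. Multiplying by $e^{-sh(x)}$ gives $(\operatorname{Int}_sd_s\alpha)(x)=(\partial_s\operatorname{Int}_s\alpha)(x)$. ∎

*Remark.* On the universal covering, $f$ may be a primitive of any real closed one form satisfying the integrability hypothesis. So Proposition 3 also yields the absolute convergence over homotopy classes of paths proved in [BH08, Theorem 1].

## 5. The proof of Theorems 2 and 3

In this section the boxes and zeros are those of $M$. We call a quantity *negligible* if it is $O(e^{-\tau t})$ for some $\tau>0$. This property survives multiplication by powers of $t$.

We use Witten's formula [W82]
$$\Delta_t=\Delta_0+tL+t^2|\omega|^2,\tag{5.1}$$
where $L$ is a bundle endomorphism independent of $t$. In the chart $\xi=(u,v)$ at a zero $y$ of index $k$, the operator $\Delta_t$ acts on the coefficient of $d\xi_J$ as
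$$\sum_{i=1}^n\big(-\partial_i^2+4c_y^2t^2\xi_i^2-2c_yt\big)+4c_yt\,m_J .$$
Here $m_J$ is the size of the symmetric difference of $J$ and $\{1,\dots,k\}$. Each bracket is a harmonic oscillator on $\mathbb R$, with simple eigenvalues $0,4c_yt,8c_yt,\dots$ and ground state $e^{-c_yt\xi_i^2}$.

So the kernel of this model operator on $q$-forms on $\mathbb R^n$ is zero if $k\ne q$. If $k=q$, it is spanned by the unit vector
$$G_y=(2c_yt/\pi)^{n/4}e^{-c_yt(|u|^2+|v|^2)}\,du .$$
In both cases the model operator is at least $4c_yt$ on the orthogonal complement of its kernel.

Choose smooth functions $\chi_0$ and $\chi_y$, one for each zero $y$, with values in $[0,1]$ and $\chi_0^2+\sum_y\chi_y^2=1$. We require that $\chi_y$ is supported in $B_y$ and equals $1$ near $y$. For $y\in\operatorname{Cr}_q(\omega)$ put $\psi_y=\chi_yG_y$.

These forms have disjoint supports, and $\|\psi_y\|-1$ is negligible. The form $\Delta_t\psi_y$ is supported in $\operatorname{supp}d\chi_y$, where $G_y$ and each of its derivatives are negligible. Therefore
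$$\|\Delta_t^j\psi_y\|\ \text{ is negligible for each }j\ge1 .\tag{5.2}$$

*Proof of Theorem 2.* Put $Q(\alpha)=\langle\Delta_t\alpha,\alpha\rangle=\|d_t\alpha\|^2+\|d_t^\sharp\alpha\|^2$. By (5.2), we have $Q(\alpha)\le C_1e^{-C_2t}\|\alpha\|^2$ on the span of the $\psi_y$.

Now let $\alpha\in\Omega^q(M)$ be orthogonal to all $\psi_y$. Then $\chi_y\alpha\perp G_y$ whenever $y$ has index $q$. So for every zero $y$,
$$Q(\chi_y\alpha)\ge4c_yt\,\|\chi_y\alpha\|^2 .$$
On $\operatorname{supp}\chi_0$ the function $|\omega|$ is bounded below, so (5.1) gives $Q(\chi_0\alpha)\ge t\|\chi_0\alpha\|^2$ for large $t$. The commutators of $d_t$ and $d_t^\sharp$ with $\chi_0$ and $\chi_y$ are bounded and independent of $t$. Hence there are $c,C>0$ with
$$ct\,\|\alpha\|^2\le Q(\chi_0\alpha)+\sum_yQ(\chi_y\alpha)\le2Q(\alpha)+C\|\alpha\|^2 .$$
Thus $Q(\alpha)\ge C_3t\|\alpha\|^2$ for large $t$. The min-max principle completes the proof. ∎

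*Proof of Theorem 3.* Let $P_t$ be the orthogonal projection onto $\Omega^q_{t,\mathrm{sm}}$, and put $r_y=\psi_y-P_t\psi_y$. Only eigenvalues greater than $1$ occur in $r_y$. So $\|\Delta_t^jr_y\|\le\|\Delta_t^{j+1}\psi_y\|$, which is negligible for each $j\ge0$.

For $t\ge1$, the elliptic estimate for $\Delta_0$ and (5.1) give
$$\|\alpha\|_{H^{m+2}}\le C_m\big(\|\Delta_t\alpha\|_{H^m}+t^2\|\alpha\|_{H^m}\big).$$
By induction on even $m$, each $\|\Delta_t^jr_y\|_{H^m}$ is negligible. By Sobolev's embedding, so is $\sup|r_y|$.

Define $J_t:C^q\to\Omega^q_{t,\mathrm{sm}}$ by $J_te_y=P_t\psi_y$. Then $J_t^\sharp J_t-\operatorname{id}$ is negligible, and the two spaces have the same dimension by Theorem 2. So for large $t$,
$$R_t=J_t(J_t^\sharp J_t)^{-1/2}$$
is an isometry onto $\Omega^q_{t,\mathrm{sm}}$.

It remains to compute $\operatorname{Int}_tJ_t$. Fix $\sigma>\rho$, let $V$ be the largest of the integrals $\int_{W_x}e^{\sigma(h-h(x))}$, and let $t\ge\sigma$. Then
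$$|(\operatorname{Int}_tr_y)(x)|\le V\sup|r_y| ,$$
which is negligible. By Observation 1(2), the contribution of $W_x\setminus D_x$ to $(\operatorname{Int}_t\psi_y)(x)$ is at most
$$e^{-(t-\sigma)c_x\varepsilon^2}\,V\sup|\psi_y| ,$$
which is also negligible. The contribution of $D_x$ is zero unless $x$ lies over $y$. In that case it is
$$(2c_yt/\pi)^{n/4}\int_{|u|<\varepsilon}\chi_y(u,0)\,e^{-2c_yt|u|^2}\,du ,$$
which differs negligibly from $(2c_yt/\pi)^{(n-2q)/4}$.

Thus $\operatorname{Int}_tJ_t-\kappa_t$ is negligible. Since $\kappa_t^{\pm1}$ grow at most polynomially, $\operatorname{Int}_tR_t\kappa_t^{-1}-\operatorname{id}$ is negligible too. In particular $\operatorname{Int}_t:\Omega^q_{t,\mathrm{sm}}\to C^q$ is bijective for large $t$. It is a map of complexes by Theorem 1(4). ∎
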